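# A short proof of the Hopf lemma for CR mappings with a compact fiber

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Throughout, $M$ and $M'$ are smooth real hypersurfaces in $\mathbb C^n$, $n\ge 2$, and $h:M\to M'$ is a smooth CR mapping. Write $T^c_pM=T_pM\cap iT_pM$. The mapping $h$ has the *Hopf lemma property* at $p_0\in M$ if
$$dh(T_{p_0}M)\not\subset T^c_{h(p_0)}M'.$$
When $h$ is the boundary value of a holomorphic mapping, this means that the normal derivative of that mapping at $p_0$ is not tangent to $M'$. We call $M$ *minimal* at $p$ if it contains no germ of a nonsingular complex hypersurface through $p$. *Essential finiteness* and *finite type* are recalled in §1. The first implies the second, and the second implies minimality.

Our purpose is to give a short proof of the following theorem of Baouendi, Huang and Rothschild [BHR].

**Theorem 1.** *Suppose that $M$ is connected, orientable and essentially finite at every point, and that $\operatorname{Jac}h\not\equiv0$. If $p_0\in M$ and the fiber $h^{-1}(h(p_0))$ is compact, then $h$ has the Hopf lemma property at $p_0$.*

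The pseudoconvex case goes back to Fornaess [F]. Baouendi and Rothschild treated nonflat mappings in [BR1] and minimally convex targets in [BR2]. The proof in [BHR] uses both of these results. In the remaining case it finds a common side of holomorphic extension along the fiber, controls the fiber of the extension near $M$, and cuts out domains between which the extension is proper. For recent work in positive codimension, and further references, see [HZZ].

The proof given here needs none of these results or constructions, and does not split into cases. From CR theory it uses only Trépreau's extension theorem and the Baouendi–Treves approximation theorem. It has three steps.

1. If the Hopf lemma property fails, then bounded CR functions on $M'$ extend holomorphically across $h(p_0)$. This follows from Cauchy's inequalities and the classical Hopf lemma.
2. The sum of a polynomial over the fibers of $h$ is a bounded CR function on $M'$. This follows from Stokes' theorem, once we know that $h$ preserves orientation.
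3. Consequently each coordinate function on $M$ satisfies a monic equation with coefficients holomorphic in $h$. A computation with Taylor series then gives a contradiction.

The argument proves somewhat more than Theorem 1.

**Theorem 2.** *Suppose that $M$ is connected, minimal at every point and of finite type at $p_0$, and that $\operatorname{Jac}h\not\equiv0$. Assume that $p_0$ has a relatively compact open neighborhood $V$ in $M$ with $h(p_0)\notin h(\partial V)$. Then $h$ has the Hopf lemma property at $p_0$.*

Theorem 1 follows by taking a neighborhood $V$ of the whole fiber. For proper mappings we obtain the following corollary, proved in [BHR] for essentially finite boundaries.

**Corollary 1.** *Let $\Omega,\Omega'\subset\mathbb C^n$ be bounded domains with smooth boundaries, with $\partial\Omega$ of finite type at every point. A proper holomorphic mapping $H:\Omega\to\Omega'$ that is smooth on $\overline\Omega$ has the Hopf lemma property at every point of $\partial\Omega$.*

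*Remark 0.1.* Several ideas below come from earlier work.

- The conclusion of step 1 is essentially what [BHR] draws from [Tu] and [BR2]. Our proof rests on the Hartogs–Oka principle that minus the logarithm of a radius of convergence is plurisubharmonic. It is related in spirit to the propagation of extendibility in [HT].
- Symmetric functions of the inverse branches of a proper holomorphic mapping are used for this problem in [BHR] and [P]; see also [BB] and [HP]. We form them on the hypersurface itself, in the manner of Harvey and Lawson [HL]. The orientation argument is a simple case of Radó's theorem for CR functions (cf. [RS]).
- The divisibility argument in step 3 is due to Ebenfelt and Son [ES]. We include it in full.

## §1 Preliminaries

We use coordinates $z$ in the source and $w$ in the target, and put $dz=dz_1\wedge\dots\wedge dz_n$ and $dw=dw_1\wedge\dots\wedge dw_n$. The Jacobian $J=\operatorname{Jac}h$ is the smooth CR function on $M$ defined by $h^*dw=J\,dz$. It is the boundary value of $\det H_z$ for any one-sided holomorphic extension $H$ of $h$. Where $J\ne0$, the mapping $h$ is a local diffeomorphism.

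A bounded measurable function $g$ on an oriented open subset of $M'$ is CR if $\int g\,d\beta\wedge dw=0$ for every smooth compactly supported $(n-2)$-form $\beta$. All polynomials below are holomorphic.

Let $\rho$ be a defining function of $M$ near $0\in M$, with $\rho_{z_n}(0)\neq0$. Let $R(z,\zeta)\in\mathbb C[[z,\zeta]]$ be its Taylor series, with $\bar z$ replaced by $\zeta$. Put
$$X_j=R_{\zeta_n}(0,\zeta)\,\partial_{\zeta_j}-R_{\zeta_j}(0,\zeta)\,\partial_{\zeta_n},\qquad 1\le j<n.$$
Then $M$ is *essentially finite* at $0$ if the series $X^\alpha R(z,\zeta)|_{\zeta=0}$, $\alpha\in\mathbb N^{n-1}$, generate an ideal of finite codimension in $\mathbb C[[z]]$. It is of *finite type* at $0$ if there is no relation
$$R(z,\zeta)=b(z,\zeta)f(z)+c(z,\zeta)g(\zeta),\qquad f(0)=g(0)=0, \tag{1.1}$$
between formal power series. This is the power series form of the condition of Kohn and Bloom–Graham.

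We check the two implications stated in §0. If $M$ contains a nonsingular complex hypersurface $\{f=0\}$ through $0$, then $\rho$ is a smooth combination of $f$ and $\bar f$, so (1.1) holds. Next suppose that (1.1) holds. Since $R(0,\zeta)=c(0,\zeta)g(\zeta)$ has a nonzero linear part, $c$ is a unit, and we may take $g=R(0,\zeta)$. The $X_j$ then annihilate both $f$ and $g$. Hence every $X^\alpha R|_{\zeta=0}$ lies in the ideal $(f)$, which has infinite codimension because $n\ge2$.

By a *side* of $M$ at $p$ we mean one of the two components of $B\setminus M$, where $B$ is a small ball centered at $p$. We shall use the following two known theorems.

**Theorem A** ([T]; see also [BER, Chapters VII and VIII]). *Let $M$ be minimal at $p$, and let $\omega$ be an open neighborhood of $p$ in $M$. There is a side $D$ of $M$ at $p$, with $\overline D\cap M\subset\omega$, such that every continuous CR function $f$ on $\omega$ has an extension that is holomorphic in $D$ and continuous on $\overline D$. The extension satisfies $\sup_D|f|\le\sup_\omega|f|$, and it is smooth up to $M$ if $f$ is smooth.*

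**Theorem B** ([BT]; for measurable functions see [BCH, Chapter II]). *Let $g$ be a bounded CR function defined near a point of a smooth hypersurface. On some neighborhood of that point in the hypersurface, $g$ is the almost everywhere limit of a uniformly bounded sequence of polynomials.*

The uniform bound in Theorem B holds because the Baouendi–Treves approximants differ from Gaussian averages of $g$ by a uniformly small error.

A holomorphic function in $D$ that vanishes continuously on an open piece of $M$ is identically zero. So if $M$ is minimal everywhere, Theorem A shows that the interior of the zero set of a continuous CR function is closed. This gives the usual uniqueness property:

**(U)** *If $M$ is minimal everywhere, a continuous CR function on a connected open subset of $M$ that vanishes on a nonempty open set vanishes identically.*

## §2 Sums over the fibers of a CR mapping

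In this section the hypotheses of Theorem 2 are in force, and $p_0=h(p_0)=0$. By (U), the set $\{J\neq0\}$ is dense in $M$. Theorem 2 will follow from three propositions.

**Proposition 2.1.** *If the Hopf lemma property fails at $0$, then every bounded CR function near $0$ in $M'$ agrees almost everywhere near $0$ with a function holomorphic in a neighborhood of $0$ in $\mathbb C^n$.*

**Proposition 2.2.** *There are open neighborhoods $U\subset M$ and $U'\subset M'$ of $0$, and an integer $m\geq1$, such that almost every $w\in U'$ has exactly $m$ preimages in $U$. Moreover, for every polynomial $f$,*
$$\operatorname{tr}f(w)=\sum_{p\in U,\ h(p)=w}f(p)$$
*is a bounded CR function on $U'$.*

**Proposition 2.3.** *Suppose that for $j=1,\dots,n$ there is a monic polynomial $P_j(\tau,w)$ in $\tau$, with coefficients holomorphic near $w=0$, such that $P_j(z_j,h(z))=0$ on $M$ near $0$. Then $h$ has the Hopf lemma property at $0$.*

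*Proof of Theorem 2.* Suppose that the property fails at $0$. By Propositions 2.1 and 2.2, the power sums $\operatorname{tr}(z_j^k)$, $1\le k\le m$, agree almost everywhere near $0$ with holomorphic functions. By Newton's identities there are monic polynomials $P_j$ in $\tau$, with holomorphic coefficients, such that
$$P_j(\tau,w)=\prod_{p\in U,\ h(p)=w}\bigl(\tau-z_j(p)\bigr)$$
for almost every $w\in M'$ near $0$. Since $h$ is a local diffeomorphism on a dense open set, $P_j(z_j,h(z))=0$ on a dense subset of a neighborhood of $0$ in $M$. By continuity this holds on the whole neighborhood. Proposition 2.3 now gives a contradiction. $\square$

It remains to prove the three propositions. For the first we need to be able to apply Theorem A to $M'$.

**Lemma 2.4.** *$M'$ is minimal at $0$.*

*Proof.* Otherwise there are holomorphic coordinates near $0$ in which $M'$ contains $\{w_n=0\}$ and is tangent at $0$ to $\{\operatorname{Im}w_n=0\}$. Near $0$ we then have $|\operatorname{Im}w_n|\le|\operatorname{Re}w_n|$ on $M'$, so $\operatorname{Re}(h_n^2)\ge0$ on $M$.

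Apply Theorem A to $h_n$ and to $\exp(-h_n^2)$. The extension $H_n$ of $h_n$ satisfies $\operatorname{Re}(H_n^2)\ge0$ on a side of $M$. This harmonic function is $O(|z|^2)$, so it vanishes identically by the classical Hopf lemma. Thus $H_n$ is constant and $J\equiv0$ near $0$, a contradiction. $\square$

**Lemma 2.5.** *Assume that the Hopf lemma property fails at $0$, and let $\omega'$ be an open neighborhood of $0$ in $M'$. Then the polynomials $q$ with $\sup_{\omega'}|q|\le1$ are uniformly bounded in a neighborhood of $0$ in $\mathbb C^n$.*

*Proof.* By Lemma 2.4 and Theorem A, all these $q$ satisfy $|q|\le1$ on a fixed side $D'$ of $M'$ at $0$. Let $\nu'$ be the unit normal at $0$ pointing into $D'$, and let $r$ be the signed distance to $M'$, positive in $D'$. For small $s$ and $w$, the vector $\nabla r(w+s\nu')$ has length one, and it equals $\nu'$ when $w=0$. Hence, for the real inner product,
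$$\nabla r(w+s\nu')\cdot\nu'=1-\tfrac12\,|\nabla r(w+s\nu')-\nu'|^2\ge1-O(|w|^2).$$
Take $w=h(z)$ and integrate over $0\le s\le\delta$. We obtain a constant $C$ and an open neighborhood $\omega$ of $0$ in $M$ such that, for $z\in\omega$ and all small $\delta>0$,
$$D'\ \text{ contains the ball with center }\ h(z)+\delta\nu'\ \text{ and radius }\ \delta(1-C|z|^2). \tag{2.6}$$
Shrink $\omega$ so that $h(\omega)\subset\omega'$ and $C|z|^2\le\frac12$ on $\omega$. Let $D$ be the side given by Theorem A for $\omega$, let $\nu$ be its inner unit normal at $0$, and let $H$ be the extension of $h$ to $D$. Applying Theorem A to $q\circ h$ gives $|q|\le1$ on $H(D)$.

Fix a smoothly bounded domain $G\subset D$ whose boundary coincides with $M$ near $0$. Since $\det H_z\not\equiv0$, there is a compact set $\Gamma\subset\partial G\cap D$, with nonempty interior in $\partial G$, on which $\det H_z\neq0$. As $H$ is open near $\Gamma$, there is $\varepsilon>0$ such that
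$$H(D)\ \text{ contains the }2\varepsilon\text{-neighborhood of }\ H(\Gamma). \tag{2.7}$$

For a unit vector $\xi\in\mathbb C^n$ write $q(w+\lambda\xi)=\sum_{k\ge0}q_k(w)\lambda^k$. For $k\ge1$ and small $\delta<\varepsilon$, consider the subharmonic function
$$u(z)=\frac1k\log\bigl|q_k\bigl(H(z)+\delta\nu'\bigr)\bigr|+\log\delta,\qquad z\in D.$$
By Cauchy's inequalities, $|q_k(w)|\le s^{-k}$ whenever $|q|\le1$ on the ball with center $w$ and radius $s$.

Thus (2.6) gives $u\le-\log(1-C|z|^2)\le2C|z|^2\le1$ on $\omega$. Theorem A, applied to $q_k(h+\delta\nu')$, then gives $u\le1$ on $\overline D$. These two bounds yield the first inequality below, and (2.7) yields the second:
$$u\le C_1|z|^2\ \text{ on }\partial G,\qquad u\le-\log(\varepsilon/\delta)\ \text{ on }\Gamma. \tag{2.8}$$
The constant $C_1$ does not depend on $q$, $\xi$, $k$ or $\delta$.

Let $\chi\not\equiv0$ be a smooth function on $\partial G$, supported in $\Gamma$, with $0\le\chi\le1$. Let $v_1$ and $v_2$ be the harmonic functions in $G$ with boundary values $C_1|z|^2$ and $\chi$. Both are smooth on $\overline G$ and vanish at $0$. By (2.8) and the maximum principle,
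$$u\le v_1-\log(\varepsilon/\delta)\,v_2\quad\text{in }G.$$
The classical Hopf lemma gives $\partial_\nu v_2(0)>0$. We may therefore fix $\delta$ so small that the derivative of the right side at $0$ in the direction $\nu$ is less than $-1$. Then $u(t\nu)\le-t$ for $0<t<t_0$, with $t_0$ independent of $q$, $\xi$ and $k$. In other words,
$$|q_k(w_t)|\le(\delta e^{t})^{-k},\qquad\text{where } w_t=H(t\nu)+\delta\nu'.$$
For small $t$ this also holds with $k=0$, since $w_t\in D'$. Summing the Taylor series in each direction $\xi$, we get
$$|q(w)|\le\Bigl(1-\frac{|w-w_t|}{\delta e^t}\Bigr)^{-1}\qquad\text{for }|w-w_t|<\delta e^t. \tag{2.9}$$

We now use the failure of the Hopf lemma property. Since $dH_0$ is complex linear and $T_0M$ spans $\mathbb C^n$ over $\mathbb C$, we have $dH_0(\nu)\in T^c_0M'$. This vector is orthogonal to $\nu'$, so $|w_t|^2=\delta^2+O(t^2)$. Hence $|w_t|<\delta e^t$ for small $t>0$. For such a $t$ the ball in (2.9) contains $0$, and the lemma follows. $\square$

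*Proof of Proposition 2.1.* Let $g$ be a bounded CR function near $0$. By Lemma 2.5, the polynomials given by Theorem B are uniformly bounded in a neighborhood of $0$ in $\mathbb C^n$. By Montel's theorem a subsequence converges there to a holomorphic function. This function equals $g$ almost everywhere on $M'$ near $0$. $\square$

*Proof of Proposition 2.2.* Let $U'$ be a connected coordinate neighborhood of $0$ in $M'$ that is disjoint from the compact set $h(\partial V)$. Put $U=V\cap h^{-1}(U')$. Then $h:U\to U'$ is proper.

Let $\Delta$ be the real Jacobian determinant of $h$ in a connected chart of $U$. We claim that $\Delta$ does not change sign. Define $\phi=J^2$ where $\Delta>0$, and $\phi=0$ elsewhere in the chart. At a boundary point of $\{\Delta>0\}$ we have $\Delta=0$, hence $J=0$, so $J^2$ vanishes there together with its differential. Thus $\phi$ is a CR function of class $C^1$. If $\Delta<0$ somewhere, then $\phi\equiv0$ by (U). The open set $\{\Delta>0\}$ then lies in $\{J=0\}$, so it is empty. This proves the claim.

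The charts in which $\Delta\ge0$ therefore cover $U$. They define an orientation of $U$, because $\Delta\ne0$ on a dense set. With this orientation every regular point of $h$ counts positively. So every regular value in $U'$ has exactly $m$ preimages in $U$, where $m$ is the degree of the proper mapping $h:U\to U'$. By Sard's theorem almost every value is regular, and $m\ge1$ because $h(U)$ has interior points. The function $\operatorname{tr}f$ is smooth on the open set of regular values and is bounded by $m\sup_V|f|$.

Let $\beta$ be a smooth $(n-2)$-form with compact support in $U'$. Then $\gamma=h^*(\beta\wedge dw)=J\,h^*\beta\wedge dz$ has compact support in $U$. Also $df\wedge\gamma=0$, since $df\wedge dz=0$. The change of variables formula and Stokes' theorem give
$$\int_{U'}\operatorname{tr}f\;d\beta\wedge dw=\int_U f\,d\gamma=\int_U d(f\gamma)=0.$$
Hence $\operatorname{tr}f$ is CR. $\square$

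*Proof of Proposition 2.3.* Let $H$ be a one-sided holomorphic extension of $h$, continued smoothly across $M$. Its Taylor series at $0$ is an element $F$ of $\mathbb C[[z]]^n$. Put $\hat J=\det F_z$. The function $P_j(z_j,H(z))$ vanishes on $M$ near $0$, hence on a side of $M$, so $P_j(z_j,F(z))=0$.

We first show that $\hat J\ne0$. Replace $P_j$ by a monic polynomial over $\mathbb C[[w]]$ of least degree satisfying this identity. By minimality of the degree, $(\partial_\tau P_j)(z_j,F(z))\neq0$. Differentiating the $n$ identities gives
$$\operatorname{diag}\bigl(\partial_\tau P_1,\dots,\partial_\tau P_n\bigr)=-\bigl(\partial P_j/\partial w_l\bigr)_{j,l}\;F_z,$$
where the derivatives of $P_j$ are evaluated at $(z_j,F(z))$. The left side has nonzero determinant, so $\hat J\ne0$.

Let $\rho'$ be a defining function of $M'$ near $0$, with complexified Taylor series $R'$. We have $\rho'\circ H=a\rho$ with $a$ smooth. Denoting conjugation of coefficients by a bar, we obtain
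$$R'\bigl(F(z),\bar F(\zeta)\bigr)=\hat a(z,\zeta)\,R(z,\zeta). \tag{2.10}$$
Suppose that the Hopf lemma property fails at $0$. Then $dH_0(\mathbb C^n)\subset T_0^cM'$, so $\hat a(0,0)=0$.

We work in the local ring $\mathcal O=\mathbb C[[z,\zeta]]/(R)$. Solving $R=0$ for $\zeta_n$ identifies $\mathcal O$ with $\mathbb C[[z,\zeta_1,\dots,\zeta_{n-1}]]$, so $\mathcal O$ is factorial. An irreducible $f\in\mathbb C[[z]]$ is prime in $\mathcal O$, because $\mathcal O/(f)$ is a power series ring over the domain $\mathbb C[[z]]/(f)$. The same holds with $z$ and $\zeta$ interchanged.

Differentiating (2.10) in $z$ gives the identity of row vectors $R'_w\,F_z=\hat a\,R_z$ over $\mathcal O$. Multiplying by the adjugate of $F_z$, we get
$$\hat J(z)\,R'_w=\hat a\,R_z\operatorname{adj}F_z.$$
Some entry of $R'_w$ is a unit, so $\hat a$ divides $\hat J(z)$ in $\mathcal O$. Differentiating in $\zeta$ shows in the same way that $\hat a$ divides $\overline{\hat J}(\zeta)$.

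Thus $\hat a$ is a nonzero nonunit of $\mathcal O$. A prime factor of $\hat a$ is associated in $\mathcal O$ both to an irreducible factor $f(z)$ of $\hat J$ and to an irreducible factor $g(\zeta)$ of $\overline{\hat J}$. Consequently
$$f(z)=b(z,\zeta)g(\zeta)+c(z,\zeta)R(z,\zeta)$$
for some $b,c\in\mathbb C[[z,\zeta]]$. Setting $\zeta=0$ gives $f(z)=c(z,0)R(z,0)$. Since $f$ is irreducible and $R(0,0)=0$, the series $c$ is a unit. Solving for $R$, we obtain a relation of the form (1.1). This is impossible, since $M$ is of finite type at $0$. $\square$

Theorems 1 and 2 are now proved.

## §3 A consequence of Theorem 2 and remarks

*Proof of Corollary 1.* Let $p_0\in\partial\Omega$, and let $M$ be the component of $\partial\Omega$ containing $p_0$. Since $H$ is proper, it maps $M$ into $\partial\Omega'$, and $\det H_z\not\equiv0$ in $\Omega$. By boundary uniqueness, $\det H_z\not\equiv0$ on $M$. As $M$ is compact, Theorem 2 applies with $V=M$, whose boundary in $M$ is empty. $\square$

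*Remark 3.1.* The neighborhood $V$ is used only in Proposition 2.2, and finite type only in Proposition 2.3. Hence Proposition 2.1 holds for any connected, everywhere minimal $M$ with $\operatorname{Jac}h\not\equiv0$. By itself it gives the Hopf lemma property whenever some bounded CR function on $M'$ fails to extend holomorphically across $h(p_0)$. We do not know whether the hypothesis on $V$ can be removed from Theorem 2.

*Remark 3.2.* Some hypothesis on $M$ is needed. The mapping $(z_1,\dots,z_{n-1},z_n^3)$ is a homeomorphism of $\{\operatorname{Im}z_n=0\}$ onto itself, and its Jacobian does not vanish identically. It fails the Hopf lemma property at $0$.
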